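# Learning Confidence Sets in Time Polynomial in the Condition Number, with Applications to Robust Subspace Recovery

Claude

*Autonomous unpublished manuscript*

## Abstract

We study small confidence sets for an arbitrary distribution on $\mathbb R^d$. The benchmark is the smallest ellipsoid that has mass $1-\alpha$ and condition number at most $\beta$. Gao, Shan, Srinivas and Vijayaraghavan find an ellipsoid with volume ratio $(4\beta)^{2\gamma(d+1)}$ and miscoverage $O(\alpha/\gamma)$. They also give evidence that, for a single ellipsoid, an exponential volume ratio is unavoidable at miscoverage close to $\alpha$.

We show that a union of ellipsoids does exponentially better. For every fixed $\delta>0$ and every $\alpha$, our algorithm achieves miscoverage $(1+\delta)\alpha$ and volume ratio $\mathrm{poly}(d,\beta)\log(e/\alpha)$, in time $\mathrm{poly}(d,\beta,1/\alpha)$. Thus, even when $\beta$ is polynomial in $d$, the loss per dimension is $1+O(\log d/d)$ for fixed $\alpha$. The algorithm partitions the data recursively with a Max-Cut semidefinite program. The analysis shows that each split either separates inliers from outliers or improves the benchmark itself. We also obtain guarantees against unions of ellipsoids, and a list-decoding algorithm for worst-case robust subspace recovery.

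## 1 Introduction

A confidence set for a distribution $\mathcal D$ on $\mathbb R^d$ is a set of mass at least $1-\alpha$. We want one of small volume, computed from samples and with no assumption on $\mathcal D$. Ellipsoids are the classical benchmark: the smallest ellipsoid containing a given fraction of the data is Rousseeuw's minimum volume estimator [Rou85].

Call an ellipsoid *$\beta$-conditioned* if its longest axis is at most $\beta$ times its shortest. A set $C$ is *$\Gamma$-competitive* with $E^\star$ if $\mathrm{vol}(C)^{1/d}\le\Gamma\,\mathrm{vol}(E^\star)^{1/d}$.

Gao, Shan, Srinivas and Vijayaraghavan [GSSV25b] gave a polynomial time algorithm that competes with $\beta$-conditioned ellipsoids. For $\gamma\in(0,1)$, it has $\Gamma=(4\beta)^{2\gamma(1+1/d)}$ and miscoverage $O(\alpha/\gamma)$. Constant $\Gamma$ therefore costs a factor of order $\log\beta$ in miscoverage. A polynomial volume ratio needs $\gamma\approx1/d$, where the coverage guarantee is vacuous for constant $\alpha$.

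They also prove a hardness result under the Small Set Expansion hypothesis [RS10]. For suitable constants $\alpha,\delta$ and for $\beta=\mathrm{poly}(d)$, no efficient algorithm returns an ellipsoid with $\Gamma=\beta^{o(1)}$ and miscoverage $(1+\delta)\alpha$. This result restricts the shape of the output, while applications such as conformal prediction accept any set with efficient membership.

> **Question.** Suppose a $\mathrm{poly}(d)$-conditioned ellipsoid has mass $1-\alpha$. Can we find, in polynomial time, some set with nearly the same coverage and $\Gamma=1+o(1)$?

### 1.1 Our Results

The answer is yes, and the set can be a union of polynomially many ellipsoids. We count a single point as an ellipsoid of volume zero. As in [GSSV25b], we assume exact arithmetic and exact solutions to semidefinite programs.

**Theorem 1.1 (Main theorem).** *Let $\alpha,\delta\in(0,1)$, $\beta\ge1$ and $k\ge1$. There is a randomized algorithm, with expected running time $\mathrm{poly}(n,d,\log\beta,k/\delta)$, that has the following guarantee. Suppose a union $C^\star$ of $k$ ellipsoids, each $\beta$-conditioned, contains at least $(1-\alpha)n$ of the input points $a_1,\dots,a_n\in\mathbb R^d$. Then the algorithm returns at most*
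$$N=(2d\beta)^{O((k/\delta)^8)}\log(e/\alpha)$$
*ellipsoids, each of volume at most $e^2\,\mathrm{vol}(C^\star)$, whose union contains at least $(1-(1+\delta)\alpha)n$ of the points.*

The point of the theorem is that $N$ does not depend on $n$, so the coverage generalizes.

**Corollary 1.2 (Distributional version).** *Suppose instead that $\Pr_{\mathcal D}[C^\star]\ge1-\alpha$. Using $\mathrm{poly}(N,1/\alpha,\log(1/\eta))$ samples and expected time, we can find a union $\widehat C$ of at most $N$ ellipsoids such that, with probability at least $1-\eta$,*
$$\Pr_{\mathcal D}[\widehat C]\ge1-(1+\delta)\alpha\qquad\text{and}\qquad\mathrm{vol}(\widehat C)\le e^2N\,\mathrm{vol}(C^\star).$$

**Implication: a polynomial volume ratio.** For $k=1$ and fixed $\alpha,\delta$, the guarantees compare as follows.

| | Output | Volume ratio | Miscoverage | Time |
|---|---|---|---|---|
| [GSSV25b] | one ellipsoid | $(4\beta)^{2\gamma(d+1)}$ | $O(\alpha/\gamma)$ | $\mathrm{poly}(d)$ |
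| Corollary 1.2 | union of ellipsoids | $\mathrm{poly}(d,\beta)$ | $(1+\delta)\alpha$ | $\mathrm{poly}(d,\beta)$ |

For $\beta=\mathrm{poly}(d)$ we get $\Gamma=1+O(\log d/d)$ in polynomial time. This holds at every coverage level, including when most points are outliers. Taking $k>1$ addresses the question of [GSSV25b] about competing with unions of ellipsoids, for constant $k$.

There are two costs. The exponent is large, and we have not optimized it. Also, our sample size grows with $\beta$, so the result does not replace [GSSV25b] when $\beta$ is exponentially large.

Theorem 1.1 follows from a statement about a single ellipsoid.

**Theorem 1.3 (Dense ellipsoid).** *Suppose a $\beta$-conditioned ellipsoid $E^\star$ contains an $\varepsilon$ fraction of $n$ given points. In expected time $\mathrm{poly}(n,d,\log\beta,1/\varepsilon)$, we can find an ellipsoid of volume at most $e^2\,\mathrm{vol}(E^\star)$ that contains a $(2d\beta)^{-O(\varepsilon^{-8})}$ fraction of the points.*

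#### 1.1.1 Robust Subspace Recovery and Other Applications

In robust subspace recovery, a $1-\alpha$ fraction of the input unit vectors lie near an unknown subspace. The worst-case algorithm of [GSSV25b] finds one subspace. It loses a constant factor in codimension, and its miscoverage is $O(\alpha/\gamma)$ when the codimension is $8\gamma d$. With a list of subspaces we can handle any dimension and any outlier fraction.

**Informal Theorem 1.4.** *Fix $\gamma,\delta,\alpha$. Suppose all but $\alpha n$ points are within distance $\xi$ of an $r$-dimensional subspace. Then we can efficiently find $\mathrm{poly}(d/\xi)$ subspaces of dimension at most $(1+\gamma)r$ such that all but $(1+\delta)\alpha n$ points are within distance $\widetilde O(\xi^{\gamma/2})$ of one of them.*

See Theorem 3.1 for the formal statement. Section 4 treats convex confidence sets and conformal prediction.

### 1.2 Technical Overview

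This subsection is informal. We describe the proof of Theorem 1.3, with $\varepsilon$ constant.

**The loss.** After preprocessing, each point is a matrix $Z_i$ with $I\preceq Z_i\preceq\kappa I$, where $\kappa=\mathrm{poly}(d,\beta)$. The best ellipsoid for a set of points is measured by the log-determinant of their average. The *inliers*, meaning the points of $E^\star$, achieve a target value $t$. We partition the data recursively and look for a cell that reaches $t$. Such a cell has inverse polynomial mass if we spend only $O(\log\kappa)$ bits to reach it.

**One split.** Suppose a cell's ellipsoid is worse than the target by $G$ on its inliers. Change coordinates so that the cell has identity second moment. One thin direction accounts for at most $\log\kappa$ of the gap. Hence the second moment of the inliers is at squared Frobenius distance $\Omega(G/\log\kappa)$ from the identity.

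We cannot find the inliers. However, maximizing this distance over all bipartitions is a positive semidefinite quadratic program, which has a constant factor approximation. The resulting split costs $O(1)$ bits and lowers the log-determinant by $\Omega(G/\log\kappa)$ on average.

**Challenge: geometric decay.** This argument halves the gap with $O(\log\kappa)$ bits. The initial gap can be $d\log\kappa$, so repeated halving leaves cells of quasi-polynomially small mass. Even constant $\Gamma$ would take $\log\kappa\cdot\log\log\kappa$ bits.

**Improving the benchmark.** The key step is to ask what a split does to the inliers. If they are distributed unlike the other points, we learn who the inliers are, and there is only a bounded amount to learn. Otherwise the split also divides the inliers into groups with different second moments. Each group then fits an ellipsoid *smaller than $E^\star$*.

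After $O(\log\kappa)$ bits, some cell contains a large group that beats the target by an amount comparable to the remaining gap. We call this a *surplus*. Progress is now driven by the distance to that better ellipsoid, which does not shrink as we approach $t$. Another $O(\log\kappa)$ bits close the gap completely.

### 1.3 Related Work

**Finding small volume confidence sets.** The closest work is [GSSV25b], from which we take the enumeration of bounding balls and the lifting to dimension $d+1$. Improper learning of confidence sets was studied in [GSSV25a]. That paper competes with Euclidean balls within a volume factor $\exp(d^{1/2+o(1)})$, and handles unions of balls by repeatedly removing covered points. We use the same outer loop.

**Robust estimation.** Whitening, finding a quadratic form with large variation, and splitting along it is the multi-filter strategy of [DKS18, DKLPP23]. List-decodable covariance estimation is also studied in [IK22]. These analyses assume that quadratic forms concentrate on the inliers. We have no such assumption, and we turn its failure into a surplus.

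Our splitting direction uses Nesterov's rounding [Nes98], as in the robust PCA method of McCoy and Tropp [MT11]. One term of our potential is the mean-square density used in regularity lemmas [FK99].

**Robust subspace recovery.** Hardt and Moitra [HM13] give algorithms under general position assumptions, together with worst-case hardness. The list-decoding algorithms of [RY20, BK21] produce much shorter lists than ours, under distributional assumptions on the inliers. Bicriteria algorithms for subspace approximation with outliers appear in [BK18, DP20].

## 2 Algorithm and Analysis

### 2.1 The Loss and the Partition Tree

Let $Z_1,\dots,Z_n$ be symmetric $m\times m$ matrices with $I\preceq Z_i\preceq\kappa I$, where $\kappa\ge2$. For $Q\succ0$ define the convex loss
$$\ell_i(Q)=\langle Q,Z_i\rangle-\log\det Q-m.$$
Write $\mathbb E_X$ for the average over a nonempty set $X\subseteq[n]$. Put $\Sigma_X=\mathbb E_XZ_i$ and $Q_X=\Sigma_X^{-1}$. Then
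$$L(X):=\log\det\Sigma_X=\mathbb E_X\,\ell_i(Q_X)=\min_{Q\succ0}\mathbb E_X\,\ell_i(Q).\tag{1}$$
In particular $\ell_i(Q)\ge\log\det Z_i\ge0$.

Given a target $t\ge0$, write $g_i(Q)=\ell_i(Q)-t$. We say that $Q$ *covers* $i$ if $g_i(Q)\le2$.

**Theorem 2.1.** *Let $\varepsilon\in(0,1]$. Suppose there are $Q^\star\succ0$ and $S\subseteq[n]$ with $|S|\ge\varepsilon n$ and $g_i(Q^\star)\le0$ for all $i\in S$. Then Algorithm 1 lists a matrix that covers at least $\tau n$ indices, where $\tau=(m\kappa)^{-O(\varepsilon^{-8})}$. Its expected running time is $\mathrm{poly}(n,m,\log\kappa,1/\varepsilon)$.*

We use the parameters
$$b=\lceil\log_2(8m\kappa)\rceil,\quad R=2^b,\quad M=\frac{256}{\varepsilon},\quad T=\Big\lceil\frac{2^{29}b}{\varepsilon^7}\Big\rceil,\quad\theta=2^{-2000T/\varepsilon},\quad\tau=\theta^4.$$
Note that $R\ge16$ and $\theta\le(\varepsilon/R)^{1000}$. We use this without comment to absorb terms that contain $\theta$.

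**Fact 2.2 ([Nes98]).** *For $B\succeq0$, consider maximizing $f^\top Bf$ over sign vectors $f$. Random hyperplane rounding of the standard semidefinite relaxation has expected value at least $2/\pi$ times the value of the relaxation.*

No rounding exceeds the value of the relaxation. So each attempt reaches half of that value with probability greater than $1/4$, and we repeat until one does.

> **Algorithm 1: Partition tree**
>
> List $I/\kappa$ and $Z_1^{-1},\dots,Z_n^{-1}$. A node is a pair $(X,G)$ consisting of a nonempty set and a number called its *cap*. Start from the root $([n],R)$ and split every node of depth less than $2T$ as follows.
>
> 1. Set $Y=X$. While $L(Y)>t$ and some $i\in Y$ has $g_i(Q_Y)>MG$, delete one such $i$ from $Y$.
> 2. Put $U_i=Q_Y^{1/2}Z_iQ_Y^{1/2}$. Using Fact 2.2, choose $f\in\{\pm1\}^Y$ so that
> $$K=\mathbb E_Y[f_i(U_i-I)]$$
> has $\lambda:=\|K\|_F^2$ at least half its maximum over $f$. Put $s_i=\langle K,U_i-I\rangle$.
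> 3. List $Q_X$, $Q_Y$ and $Q^\pm=Q_Y^{1/2}(I\pm K/4)Q_Y^{1/2}$.
> 4. Partition $Y$ by the integer $\lfloor16s_i/\lambda\rfloor$ (taken to be $0$ if $\lambda=0$) and by whether $g_i(Q_Y)\le G/2$. Each part is a child. Its cap is $\max(G/2,1)$ if this inequality holds, and $G$ otherwise.
> 5. If $X\setminus Y$ is nonempty, it is a further child with cap $G$.

Caps are powers of two between $1$ and $R$. By induction from $\ell_i(I/\kappa)\le m\log\kappa$, every node satisfies
$$\text{there is }Q\succ0\text{ with }g_i(Q)\le G\text{ for all }i\in X.\tag{2}$$
Hence $L(X')\le t+G$ for every nonempty $X'\subseteq X$. In particular, Step 1 never deletes the last point.

Each level of the tree partitions $[n]$. So at most $2Tn$ nodes are split, which gives the running time.

### 2.2 Properties of a Split

We repeatedly use the bound
$$-\log\det(I+B)\le-\mathrm{tr}\,B+\|B\|_F^2\qquad\text{for symmetric }B\text{ with }\|B\|_{\rm op}\le\tfrac12.\tag{3}$$

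**Lemma 2.3 (One split).** *At every split the following hold.*

*(a) $\|K\|_{\rm op}\le2$, $\ \mathbb E_Ys_i=0$, $\ \lambda\le\mathbb E_Y|s_i|\le\sqrt2\,\lambda$, and $|s_i|\le R$.*

*(b) $g_i(Q^\pm)\le g_i(Q_Y)\pm s_i/4+\lambda/16$ for all $i\in Y$.*

*(c) Let $q,\Delta>0$ and let $S_1\subseteq Y$ have size at least $q|Y|$. If some $Q$ satisfies $\ell_i(Q)\le\ell_i(Q_Y)-\Delta$ for all $i\in S_1$, then $\lambda\ge2q^2\Delta/b$.*

*Proof.* (a) We have $U_i\succeq0$ and $\mathbb E_YU_i=I$. Thus $\mathbb E_Ys_i=0$ and $-I\preceq\mathbb E_Y[f_iU_i]\preceq I$, which gives $\|K\|_{\rm op}\le2$. Next, $\lambda=\mathbb E_Y[f_is_i]\le\mathbb E_Y|s_i|$. With $f_i'\in\{\pm1\}$ the sign of $s_i$,
$$\mathbb E_Y|s_i|=\big\langle K,\mathbb E_Y[f'_i(U_i-I)]\big\rangle\le\sqrt\lambda\cdot\sqrt{2\lambda}.$$
Finally $\mathrm{tr}\,U_i\le m\kappa$, so $|s_i|\le2(m\kappa+m)\le R$.

(b) The change in loss is $\pm\langle K,U_i\rangle/4-\log\det(I\pm K/4)$. Apply (3).

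(c) Let $V=\mathbb E_{S_1}U_i$, so that $V\succeq I/\kappa$. By (1),
$$\Delta\le\mathbb E_{S_1}\ell_i(Q_Y)-L(S_1)=\mathrm{tr}\,V-m-\log\det V.$$
For $v\ge1/\kappa$,
$$v-1-\log v=(v-1)^2\int_0^1\frac{u\,du}{1+u(v-1)}\le\frac{\kappa\log\kappa}{\kappa-1}(v-1)^2\le b\,(v-1)^2.$$
Therefore $\|V-I\|_F^2\ge\Delta/b$. The sign vector that is $+1$ exactly on $S_1$ yields the matrix $2(|S_1|/|Y|)(V-I)$. So the maximum in Step 2 is at least $4q^2\Delta/b$. ∎

For a node $X$, choose $i\in X$ uniformly and let $X_j$ be the node containing $i$ that lies $j$ levels below $X$. We call this the *random descent* from $X$. Averages over children are always weighted by size.

**Lemma 2.4 (Random descent).** *Let $X$ have depth at most $T$, and let $S'$ make up at least a fraction $q\ge\varepsilon/16$ of $X$. For each $j\le T$, with probability at least $q/4$, both of the following hold: $|X_j|\ge\theta|X|$, and $S'$ makes up at least a $q/2$ fraction of $X_j$.*

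*Proof.* In one split, the integer $J=\lfloor16s_i/\lambda\rfloor$ has $\mathbb E_Y|J|\le24$ by Lemma 2.3(a). Comparing with the distribution $\frac13 2^{-|J|}$ on the integers shows that its entropy is at most $26$ bits. The child is determined by $J$ and two further bits.

Hence $\mathbb E\log_2(|X|/|X_j|)\le30j$. By Markov's inequality,
$$\Pr[|X_j|<\theta|X|]\le\frac{30T}{2000T/\varepsilon}\le\frac\varepsilon{64}\le\frac q4.$$
The fraction of $S'$ in $X_j$ lies in $[0,1]$ and has mean at least $q$. It is therefore at least $q/2$ with probability at least $q/2$. ∎

### 2.3 Volume Approximation

We now prove the covering claim of Theorem 2.1. If $t\ge m\log\kappa$, then $I/\kappa$ covers everything. If $\tau n\le1$, then $Z_i^{-1}$ suffices for any $i\in S$. So assume that $t<m\log\kappa$ and $n>\theta^{-4}$. Then $t+2\le R$, and $g_i(Q)\ge-R$ for all $i$ and $Q$.

For the rest of this subsection, suppose for contradiction that
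$$\text{every listed matrix covers fewer than }\theta^4n\text{ indices.}\tag{H}$$
Call a node *large* if $|X|\ge\theta^3n$. A listed matrix covers less than a $\theta$ fraction of any large node.

**Lemma 2.5 (Large nodes).** *Every large node that is split satisfies*
$$G\ge2,\qquad|X\setminus Y|\le\frac{\varepsilon}{128}|X|,\qquad g_i(Q_Y)\le MG\ \text{ for all }i\in Y.$$

*Proof.* Suppose $X'\subseteq X$ has $|X'|\ge|X|/2$ and $L(X')\le t+1$. Losses are nonnegative, so by Markov's inequality $Q_{X'}$ covers at least a $1/(t+2)\ge1/R$ fraction of $X'$. By (H), $Q_{X'}$ is then not listed. Since $Q_X$ is listed, we get $L(X)>t+1$, and (2) gives $G\ge2$.

During Step 1, track the quantity $|Y|(L(Y)-t)=\sum_{i\in Y}g_i(Q_Y)$. It starts at most $G|X|$ and is positive before each deletion. By (1), each deletion lowers it by more than $MG$. Since $|X|\ge1/\theta\ge M$, the number of deletions is at most $|X|/M+1\le2|X|/M=\varepsilon|X|/128$.

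Finally, $Q_Y$ is listed, so $L(Y)>t+1$. Thus the loop stopped because no $i\in Y$ had $g_i(Q_Y)>MG$. ∎

A node $(X,G)$ has a *surplus* if some $Q\succ0$ satisfies $g_i(Q)\le-G/2$ on at least an $\varepsilon/16$ fraction of $X$. The next lemma says that a surplus would let the algorithm finish.

**Lemma 2.6 (A surplus closes the gap).** *Under (H), no node of depth at most $T$ and size at least $\theta^2n$ has a surplus.*

*Proof.* Suppose $(X,G)$ has a surplus, witnessed by a matrix $Q'$ and a set $S'$. Define
$$F(X')=\inf_{Q\succ0}\mathbb E_{X'}\max\{g_i(Q),0\}.$$
Then $F\ge0$, and $F(X)\le G$ by (2). At any split, the average of $F$ over the children is at most its value at the parent.

Call a node $X'$ of the subtree *good* if $|X'|\ge\theta|X|$ and $S'$ makes up at least an $\varepsilon/32$ fraction of $X'$. A good node is large. Consider its split. By Lemma 2.5 and (H), the number of $i\in S'\cap Y$ with $g_i(Q_Y)>0$ is at least
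$$\Big(\frac\varepsilon{32}-\frac\varepsilon{128}-\theta\Big)|X'|\ge\frac\varepsilon{64}|Y|.$$
On these indices, $Q'$ improves on $Q_Y$ by at least $G/2$. Lemma 2.3(c) gives $\lambda\ge\varepsilon^2G/(2^{12}b)$.

Assign $Q_{X'}$ to the child $X'\setminus Y$. On every other child, either all $s_i\ge0$ or all $s_i<0$. Assign $Q^-$ in the first case and $Q^+$ in the second. By (1) and Lemma 2.3(a,b), the average over $X'$ of $g_i$ at the assigned matrix is at most
$$L(X')-t-\frac{|Y|}{|X'|}\Big(\frac\lambda4-\frac\lambda{16}\Big)\le F(X')-\frac\lambda8.$$
The three assigned matrices are listed. So taking positive parts raises this average by at most $3\theta R$. Hence, at a good node, $F$ drops on average by at least $\varepsilon^2G/(2^{16}b)$.

By Lemma 2.4, at each of its first $T$ levels the random descent from $X$ is at a good node with probability at least $\varepsilon/64$. Summing the drops gives
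$$G\ge F(X)\ge T\cdot\frac\varepsilon{64}\cdot\frac{\varepsilon^2G}{2^{16}b}>G,$$
a contradiction. ∎

It remains to show that the tree cannot avoid a surplus. For a nonempty set $X$ and a cap $G$, define
$$p(X)=\frac{|S\cap X|}{|X|},\qquad W(X,G)=\sup_{Q\succ0}\mathbb E_X\Big[\mathbf 1_{i\in S}\,\min\Big\{\frac{-g_i(Q)}G,1\Big\}\Big],$$
$$\Pi(X,G)=p(X)^2+W(X,G)+\frac{\log_2(R/G)}b.$$
The term $W$ measures how far the inliers can beat the target. Taking $Q=Q^\star$ shows $W\ge0$, so $0\le\Pi\le3$.

At a fixed cap, partitioning a set cannot lower the average of $p^2$ or of $W$. Halving the cap cannot lower $W$ either. Indeed, convexity gives
$$g_i\big((Q+Q^\star)/2\big)\le g_i(Q)/2\qquad\text{for all }i\in S.$$
So none of the three terms of $\Pi$ decreases on average at any split.

**Lemma 2.7 (Separation or improvement).** *Under (H), let $(X,G)$ have depth less than $T$, with $|X|\ge\theta n$ and $p(X)\ge\varepsilon/2$. Then the average of $\Pi$ over its children is at least $\Pi(X,G)+\varepsilon^6/(2^{25}b)$.*

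*Proof.* Suppose first that at least $\varepsilon|X|/8$ indices of $Y$ have $g_i(Q_Y)\le G/2$. Their caps are halved, since $G\ge2$. The third term of $\Pi$ then gains at least $\varepsilon/(8b)$, and we are done.

Otherwise, by Lemma 2.5, at least $\varepsilon|Y|/4$ indices of $S\cap Y$ have $g_i(Q_Y)>G/2$. Applying Lemma 2.3(c) with $Q^\star$ gives
$$\lambda\ge\frac{\varepsilon^2G}{16b}.\tag{4}$$
Below, $c$ ranges over the children contained in $Y$, and $\pi_c=|c|/|Y|$.

*Step 1: the statistic $s_i$ has bounded tails.* Call $i\in Y$ *regular* if $g_i(Q^+)>0$ and $g_i(Q^-)>0$. By (H), at most a $4\theta$ fraction of $Y$ is irregular. For regular $i$, Lemmas 2.3(b) and 2.5 give $|s_i|\le4MG+\lambda/4$. Thus
$$\lambda\le\mathbb E_Y|s_i|\le4MG+\lambda/4+4\theta R.$$
So $\lambda\le6MG$, and
$$|s_i|\le6MG\qquad\text{for regular }i.\tag{5}$$

*Step 2: the best matrix for the inliers is not too small.* We have $\ell_i(Q)\ge\mathrm{tr}\,Q-\log\det Q-m$, which tends to infinity as $Q$ leaves compact subsets of the positive definite cone. Also $S\cap Y$ is nonempty. So $W(Y,G)$ is attained at some $\widehat Q$. Put
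$$S_2=\{i\in S\cap Y:\ g_i(\widehat Q)>-G/2\}.$$
By Lemmas 2.5 and 2.6,
$$|S_2|\ge\Big(\frac\varepsilon2-\frac\varepsilon{128}-\frac\varepsilon{16}\Big)|X|\ge\frac\varepsilon4|Y|.$$

Perturb $\widehat Q$ in a direction $vv^\top$. For $i\in S_2$, the right derivative of $\min\{-g_i,G\}$ equals $v^\top\widehat Q^{-1}v-v^\top Z_iv$. For every other $i\in S\cap Y$, it is at least $-v^\top Z_iv$. By optimality these derivatives have a nonpositive sum. Therefore
$$\widehat Q^{-1}\preceq\frac4\varepsilon\,\Sigma_Y.\tag{6}$$

*Step 3: the children admit better matrices.* Let $H=Q_Y^{1/2}KQ_Y^{1/2}$ and $K'=\widehat Q^{-1/2}H\widehat Q^{-1/2}$. By (6),
$$\|K'\|_{\rm op}\le8/\varepsilon,\qquad\|K'\|_F^2\le16\lambda/\varepsilon^2.$$
Set $h=\varepsilon^2/2^{13}$ and $\mu=\mathrm{tr}\,K'-\mathrm{tr}\,K$. The matrices $\widehat Q\pm hH$ are positive definite, and (3) gives
$$g_i(\widehat Q\pm hH)\le g_i(\widehat Q)\pm h(s_i-\mu)+h\lambda/16.\tag{7}$$
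For each child $c$, define
$$\rho_c=\min_{i\in c}|s_i-\mu|,\qquad\Delta_c=\min\big\{h\max(\rho_c-\lambda/16,\,0),\ G/2\big\}.$$

The values $s_i$ within a child differ by less than $\lambda/16$. So if $\Delta_c>0$, then $s_i-\mu$ has constant sign on $c$. By (7), one of $\widehat Q$ and $\widehat Q\pm hH$ lowers $g_i$ by at least $\Delta_c$ for every $i\in c$.

With this matrix, $\min\{-g_i/G,1\}$ decreases for no $i\in c$, and it increases by at least $\Delta_c/G$ on $S_2\cap c$. Writing $r_c=|S_2\cap c|/|c|$, we obtain
$$\sum_c\pi_cW(c,G)\ge W(Y,G)+\sum_c\pi_c\,r_c\,\frac{\Delta_c}G.\tag{8}$$

*Step 4: the improvements are large on average.* Let $\mu'$ be the point of $[-6MG,6MG]$ nearest to $\mu$. For regular $i\in c$, (5) gives
$$|s_i-\mu|\ge|s_i-\mu'|\qquad\text{and}\qquad h|s_i-\mu'|\le12hMG\le G/2.$$
Since $\rho_c\ge|s_i-\mu|-\lambda/16$, it follows that $\Delta_c\ge h(|s_i-\mu'|-\lambda/8)$.

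Because $\mathbb E_Ys_i=0$, we have $\mathbb E_Y|s_i-\mu'|\ge\frac12\mathbb E_Y|s_i|\ge\lambda/2$. Irregular indices contribute at most $28\theta MR\le\lambda/8$ to this average. Therefore $\sum_c\pi_c\Delta_c\ge h\lambda/4$.

There are at most $2(32R/\lambda+2)$ children $c$. Those of size less than $\theta|X|$ each have $\pi_c\le2\theta$. By (4), together they contribute at most $h\lambda/8$ to the last sum. Hence
$$\sum_{c:\ |c|\ge\theta|X|}\pi_c\Delta_c\ge\frac{h\lambda}8.\tag{9}$$

*Step 5: the dichotomy.* A child counted in (9) has size at least $\theta^2n$, depth at most $T$, and cap at most $G$. By Lemma 2.6 it has no surplus, so $r_c\ge p(c)-\varepsilon/16$.

If $p(c)\ge\varepsilon/8$, then $r_c\ge\varepsilon/16$. Otherwise $p(Y)-p(c)\ge\varepsilon/4$, because $p(Y)\ge3\varepsilon/8$. In both cases,
$$r_c\frac{\Delta_c}G+(p(c)-p(Y))^2\ge\frac{\varepsilon^2}{16}\cdot\frac{\Delta_c}G.$$
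The gain in $p^2$ from partitioning $Y$ is exactly $\sum_c\pi_c(p(c)-p(Y))^2$. By (8), (9) and (4), partitioning $Y$ raises the average of $p^2+W$ by at least
$$\frac{\varepsilon^2}{16}\cdot\frac{h\lambda}{8G}\ge\frac{\varepsilon^6}{2^{24}b}.$$
Separating $Y$ from $X\setminus Y$ and halving caps cannot lower the average of $\Pi$. Since $|Y|\ge|X|/2$, the lemma follows. ∎

*Proof of Theorem 2.1.* Follow the random descent from the root. By Lemma 2.4, at each depth less than $T$, the hypotheses of Lemma 2.7 hold with probability at least $\varepsilon/4$. So the expectation of $\Pi$ increases by at least
$$T\cdot\frac\varepsilon4\cdot\frac{\varepsilon^6}{2^{25}b}\ge4.$$
This contradicts $0\le\Pi\le3$. Hence (H) is false. ∎

### 2.4 Algorithmic Guarantee

*Proof of Theorem 1.3.* Consider a farthest pair of input points in $E^\star$. If they coincide, that single point is a valid output.

Otherwise, translate and scale so that one of the two is the origin and their distance is $1$. Discard all points outside the unit ball. No point of $E^\star$ is discarded. So at least $\varepsilon n$ points remain, and at least an $\varepsilon$ fraction of them lie in $E^\star$.

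Write $E^\star=\{x:(x-c^\star)^\top P^\star(x-c^\star)\le d\}$. Its longest semi-axis is at least $1/2$, so $P^\star\preceq4\beta^2d\,I$. Put
$$m=d+1,\qquad\nu=6\beta^2d^2,\qquad z=(x,1),\qquad Z_x=I+\nu zz^\top,\qquad\kappa=1+2\nu.$$
The remaining points satisfy $I\preceq Z_x\preceq\kappa I$.

Matrices $Q\succ0$ correspond to triples $(P,c,q)$ with $P\succ0$ and $q>0$, through the identity
$$\nu\,z^\top Qz=(x-c)^\top P(x-c)+q.$$
Here $\det(\nu Q)=q\det P$. The loss of a point $x$ is therefore
$$\ell_x(Q)=\mathrm{tr}\,Q+(q-1-\log q)+(x-c)^\top P(x-c)-d-\log\det P+m\log\nu.\tag{10}$$

Let $Q^\star$ correspond to $(P^\star,c^\star,1)$. Since $0\in E^\star$,
$$\nu\,\mathrm{tr}\,Q^\star=\mathrm{tr}\,P^\star+(c^\star)^\top P^\star c^\star+1\le4\beta^2d^2+d+1\le\nu.$$
So every $x\in E^\star$ has $\ell_x(Q^\star)\le t_0:=1-\log\det P^\star+m\log\nu$.

Take $t=\min\{\lceil t_0\rceil,\lceil m\log\kappa\rceil\}$. The hypothesis of Theorem 2.1 holds with $Q^\star$ or with $I/\kappa$. We obtain a matrix $Q$ such that
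$$E=\{x:\ell_x(Q)\le t+2\}$$
contains at least $\tau\varepsilon n$ input points. By (10), $E$ is an ellipsoid.

The first two terms of (10) are nonnegative, and $t+2\le t_0+3$. Hence $E$ lies inside $\{x:(x-c)^\top P(x-c)\le\varrho\}$, where $\varrho=d+4+\log(\det P/\det P^\star)$. Consequently,
$$\frac{\mathrm{vol}(E)}{\mathrm{vol}(E^\star)}\le\Big(\frac\varrho d\Big)^{d/2}\sqrt{\frac{\det P^\star}{\det P}}\le e^{(\varrho-d)/2}\sqrt{\frac{\det P^\star}{\det P}}=e^2.$$

The algorithm tries every ordered pair of points and every integer $t$ from $0$ to $\lceil m\log\kappa\rceil$. Among all resulting ellipsoids that contain at least $\tau\varepsilon n$ points, it returns one of smallest volume. Finally, $\tau\varepsilon\ge(2d\beta)^{-O(\varepsilon^{-8})}$. ∎

*Proof of Theorem 1.1.* While more than $(1+\delta)\alpha n$ points are uncovered, apply Theorem 1.3 to the uncovered points with $\varepsilon=\delta/(2k)$, and add the resulting ellipsoid to the output.

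At most $\alpha n$ points lie outside $C^\star$. So at least a $\delta/(1+\delta)\ge\delta/2$ fraction of the uncovered points lie in $C^\star$, and one of its $k$ ellipsoids contains an $\varepsilon$ fraction of them. That ellipsoid has volume at most $\mathrm{vol}(C^\star)$.

Each round therefore adds an ellipsoid of volume at most $e^2\,\mathrm{vol}(C^\star)$. It removes a fraction $\tau'\ge(2d\beta)^{-O((k/\delta)^8)}$ of the uncovered points. The number of rounds is at most $\min\{n,\ 1+\log(1/\alpha)/\tau'\}$. ∎

*Proof of Corollary 1.2.* We may assume $(1+\delta)\alpha<1$. Unions of $N$ ellipsoids have VC dimension $O(Nd^2\log(2N))$ [BEHW89]. Draw
$$n=O\Big(\frac{Nd^2\log(2N)+\log(1/\eta)}{\delta^2\alpha^2}\Big)$$
samples. With probability at least $1-\eta$, the empirical and true masses of all such unions, including $C^\star$, differ by at most $\delta\alpha/4$.

Run Theorem 1.1 with miscoverage $(1+\delta/4)\alpha$ and slack $\delta/4$, enlarging the constant in the exponent of $N$ accordingly. The true miscoverage of the output is at most $(1+\delta/4)^2\alpha+\delta\alpha/4\le(1+\delta)\alpha$. ∎

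## 3 Algorithm for Subspace Recovery

**Theorem 3.1.** *Let $\alpha,\gamma,\delta\in(0,1)$, $\xi\in(0,1/2]$ and $1\le r\le d$. Suppose at least $(1-\alpha)n$ of the unit vectors $a_1,\dots,a_n\in\mathbb R^d$ lie within distance $\xi$ of an $r$-dimensional subspace. In expected time $\mathrm{poly}(n,d,\log(1/\xi),1/\delta)$, we can find at most*
$$(d/\xi)^{O(\delta^{-8})}\log(e/\alpha)$$
*subspaces, each of dimension at most $(1+\gamma)r$, such that all but $(1+\delta)\alpha n$ points lie within distance $O(\xi^{\gamma/2}\sqrt{\log(1/\xi)})$ of one of them.*

*Proof.* Use $Z_i=I+(r/\xi^2)a_ia_i^\top$, with $m=d$ and $\kappa=1+r/\xi^2$. If $Q$ has eigenvalues $q_1,\dots,q_d$, then
$$\ell_i(Q)=\sum_j(q_j-1-\log q_j)+\frac r{\xi^2}\,a_i^\top Qa_i.\tag{11}$$
All terms on the right are nonnegative.

Let $Q^\star$ have eigenvalue $q=\xi^2/(1+\xi^2)$ on the promised subspace and $1$ on its orthogonal complement. Every inlier satisfies
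$$\ell_i(Q^\star)\le r(q-1-\log q)+\frac r{\xi^2}(\xi^2+q)=r\big(1+\log(1+\xi^{-2})\big)=:t.$$
Put $\Lambda=4+2\log(1/\xi)$, so that $t+2\le r\Lambda$.

Suppose $Q$ covers some index. Let $V$ be the span of the eigenvectors of $Q$ with eigenvalue below $\zeta=\exp(-1-\Lambda/(1+\gamma))$. Each such eigenvalue contributes more than $\Lambda/(1+\gamma)$ to (11). Hence $\dim V\le(1+\gamma)r$. Moreover, every covered index satisfies
$$\mathrm{dist}(a_i,V)^2\le\frac{a_i^\top Qa_i}\zeta\le\frac{\xi^2\Lambda}\zeta\le e^5\Lambda\,\xi^{2\gamma/(1+\gamma)}\le e^5\Lambda\,\xi^\gamma.$$

Now apply Theorem 2.1 repeatedly to the uncovered points with $\varepsilon=\delta/2$, as in the proof of Theorem 1.1. Output the subspace $V$ from each round. ∎

The list size is independent of $n$, and no assumption is made on the inliers or the outliers. If the inliers lie exactly on a subspace, then $\xi$ may be chosen to match any desired accuracy.

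## 4 Application to Convex Confidence Sets and Conformal Prediction

### 4.1 Convex Confidence Sets

The *aspect ratio* of a convex body is its circumradius divided by its inradius. For a body of aspect ratio $A$, let $t_d=\sqrt d$ if it is centrally symmetric and $t_d=d$ otherwise. The bound in [GSSV25b] is $\Gamma=t_d^{1+\gamma}A^\gamma$ at miscoverage $O(\alpha/\gamma)$.

**Theorem 4.1.** *Suppose a convex body $B$ of aspect ratio at most $A$ has mass at least $1-\alpha$. Let $N=(2dA)^{O(\delta^{-8})}\log(e/\alpha)$. In expected time $\mathrm{poly}(N,1/\alpha)$ we can find, with high probability, a set with miscoverage at most $(1+\delta)\alpha$ that is $t_d(e^2N)^{1/d}$-competitive with $B$.*

*Proof.* By John's theorem [Joh48], some ellipsoid $E\subseteq B$ has a concentric $t_d$-fold dilate $E'\supseteq B$. The longest semi-axis of $E$ is at most the circumradius of $B$. Its shortest semi-axis is at least $1/t_d$ times the inradius of $B$. So $E'$ is $t_dA$-conditioned, and $\mathrm{vol}(E')\le t_d^d\,\mathrm{vol}(B)$. Apply Corollary 1.2 to $E'$. ∎

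### 4.2 Conformal Prediction

**Theorem 4.2.** *Let $\alpha,\eta\in(0,1)$, $\delta\in(0,1/2]$, $\beta\ge1$ and $N=(2d\beta)^{O(\delta^{-8})}\log(e/\alpha)$. There is an algorithm that takes $n=\mathrm{poly}(N,1/\alpha,\log(1/\eta))$ observations, runs in expected time $\mathrm{poly}(n)$, and outputs a set $\widehat C$ with two properties.*

*(a) If $y_1,\dots,y_{n+1}$ are exchangeable, then $\Pr[y_{n+1}\in\widehat C]\ge1-\alpha$.*

*(b) If they are i.i.d., and a $\beta$-conditioned ellipsoid $E^\star$ has mass at least $1-(1-\delta)\alpha$, then $\mathrm{vol}(\widehat C)\le e^2N\,\mathrm{vol}(E^\star)$ with probability at least $1-\eta$.*

*Proof.* On half of the data, run Corollary 1.2 with miscoverage $(1-\delta)\alpha$, slack $\delta/2$ and failure probability $\eta/2$. Stop early if a round finds no candidate. Call the result $C$. Output $C$ if it contains at least $\lceil(1-\alpha)(n'+1)\rceil$ of the $n'$ remaining observations, and output $\mathbb R^d$ otherwise.

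This is split conformal prediction with the score $\mathbf 1[y\notin C]$, which gives (a) [VGS05].

In case (b), with probability at least $1-\eta/2$, the set $C$ satisfies the volume bound and has miscoverage at most $(1-\delta/2)\alpha$. By Hoeffding's inequality it then passes the test, except with probability $\eta/2$. ∎
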